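\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\jj}{\mathbf{j}}

\begin{document}

\title{\textbf{Second-order bounds on the $k$th eigenvalue of a graph}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $c_k$ be the supremum of $\lambda_k(G)/n$ over all graphs $G$ of order
$n\ge k$. Nikiforov proved that $c_k\le 1/(2\sqrt{k-1})$. Sivashankar, Tang,
and Wakhare lowered this bound by about $k^{-3/2}/2$, to
\[
\alpha_k=\frac{(k-2)\sqrt{k+1}+2}{2k(k-1)}.
\]
We show that there is an absolute constant $c>0$ such that, for $k\ge5$,
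\[
c_k\le\alpha_k-c\,\frac{\theta^2\log(2/\theta)}{k^{3/2}\log k},
\]
where $\theta$ is the distance from $\sqrt{k+1}$ to the nearest odd integer.
The exponent $3/2$ is best possible: for $k=4^j+1$, graphs from Kerdock codes
match the new term within a factor of order $\log k$.

The main tool is a stable form of Neumann's theorem on equiangular lines.
Similar bounds follow for maximal projection constants, for sums of
eigenvalues, and for $(-1,1)$-matrices.
\end{abstract}

\section{Introduction}

\textit{How close to $n/(2\sqrt{k-1})$ can the $k$th largest eigenvalue of a
graph on $n$ vertices come?}\medskip

This question is a sharper form of a problem of Hong \cite{Hon93}. Write
$\lambda_1(G)\ge\cdots\ge\lambda_n(G)$ for the adjacency eigenvalues of a graph
$G$ of order $n$, and set
\[
c_k=\sup\{\lambda_k(G)/n:\ G\text{ is a graph of order }n\ge k\}.
\]
The leading term of $c_k$ was found by Nikiforov \cite{Nik15}, who proved that
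\begin{equation}
\frac1{2\sqrt{k-1}+\sqrt[3]{k}}<c_k\le\frac1{2\sqrt{k-1}},\label{nik}
\end{equation}
the lower bound for large $k$ and the upper bound for all $k\ge2$. He also
announced that the upper bound is strict for $k\ge3$.

The upper bound was improved in 2026. Tang \cite{Tan26} settled the case $k=3$.
Sivashankar \cite{Siv26} and Wakhare \cite{Wak26}, and then all three authors
in \cite{STW26}, showed that
\begin{equation}
c_k\le\alpha_k:=\frac{(k-2)\sqrt{k+1}+2}{2k(k-1)}
=\frac1{2\sqrt{k-1}}-\frac{1+o(1)}{2k^{3/2}}.\label{stw}
\end{equation}
Equality holds for $k=2,3$ and, by constructions of Linz \cite{Lin23}, for
$k=4,8,24$. On the other hand, the results of \cite{STW26} give
\begin{equation}
\alpha_k-c_k\ge\tfrac14(2k-2)^{-4k-4}\label{tiny}
\end{equation}
whenever $k\ge5$ is odd and $k+1$ is not a square.

We shall prove that, for most $k$, the difference $\alpha_k-c_k$ is at least of
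order $k^{-3/2}/\log k$. Up to the logarithm, this is as large as the whole
gain of (\ref{stw}) over (\ref{nik}). We also show that
$\alpha_k-c_k\le k^{-3/2}$ for infinitely many of these $k$, so the power of
$k$ is the right one. Whether the logarithm is needed remains open.

The reason for the gap is arithmetic. A graph that nearly attains (\ref{stw})
yields many lines in $\R^{k-1}$ that are nearly equiangular, with cosine
$1/\sqrt{k+1}$. If the lines were exactly equiangular, a theorem of Neumann
would force $\sqrt{k+1}$ to be an odd integer. We show that this obstruction
survives fairly large errors, provided that it is applied to a random sample of
about $k\log k$ lines.

Section \ref{Hp} contains the results on Hong's problem, and Section \ref{Su}
treats sums of eigenvalues. Notation and the quoted results are collected in
Section \ref{No}, and the longer proofs are in Section \ref{Pr}. Section
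\ref{Ma} restates the bounds for $(-1,1)$-matrices.

\section{\label{Hp}Hong's problem to second order}

For real $h\ge1$, let $\theta(h)\in[0,1]$ be the distance from $h$ to the
nearest odd integer, and set
\[
\varphi(h)=\theta(h)^2\log\frac2{\theta(h)},
\]
with $\varphi(h)=0$ if $\theta(h)=0$. The function $x^2\log(2/x)$ increases on
$(0,1]$, so
\[
\theta(h)^2\log2\le\varphi(h)\le\log2 .
\]

\subsection{Upper bounds on $c_k$}

Here is our main result.

\begin{theorem}
\label{main}There is a constant $c>0$ such that if $n\ge k\ge5$ and $G$ is a
graph of order $n$, then
\[
\max\{\lambda_k(G)+1,\,-\lambda_{n-k+2}(G)\}\le
\left(\alpha_k-c\,\frac{\varphi(\sqrt{k+1})}{k^{3/2}\log k}\right)n.
\]
For $k>3\cdot10^4$ one may take $c=10^{-4}$.
\end{theorem}

As in \cite{STW26}, we pass from graphs to projections. For a matrix
$Q=[q_{ij}]$, let $|Q|_1=\sum_{i,j}|q_{ij}|$. Let $\gamma(r)$ be the supremum of
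$|Q|_1/n$ over all $n\ge r$ and all real orthogonal projections $Q$ of order $n$
and rank $r$. This number is the maximal absolute projection constant of
$r$-dimensional real normed spaces; see \cite{Bas19}. The inequality
\begin{equation}
\gamma(r)\le\beta_r:=\sqrt{r+2}-\frac2{\sqrt{r+2}+1}\label{kt}
\end{equation}
was stated by K\"onig and Tomczak-Jaegermann \cite{KoTo94} and proved by
Der\k{e}gowska and Lewandowska \cite{DeLe23}, who built on a method of Bukh and
Cox \cite{BuCo20}. Note that $\alpha_{r+1}=\beta_r/(2r)$ and
$\beta_r\le\sqrt r$. In Section \ref{Pr} we strengthen (\ref{kt}) as follows.

\begin{theorem}
\label{proj}There is a constant $c>0$ such that for every $r\ge4$,
\[
\gamma(r)\le\beta_r-2c\,\frac{\varphi(\sqrt{r+2})}{\sqrt r\,\log r}.
\]
For $r\ge3\cdot10^4$ one may take $c=10^{-4}$.
\end{theorem}

From now on, $c$ denotes the constant of Theorem \ref{proj}. The following
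short reduction is the one given in \cite{STW26}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $r=k-1$, let $A$ be the adjacency matrix of $G$, and let $Q$ be the
projection on the span of orthonormal eigenvectors to its $r$ smallest
eigenvalues. Then
\[
r\lambda_{n-k+2}(G)\ge\tr AQ\ge\sum_{i,j}\min\{q_{ij},0\}
=\frac{\jj^TQ\jj-|Q|_1}2\ge-\frac{\gamma(r)}2\,n.
\]
The same bound holds for the complement $\overline G$, and Weyl's inequalities
give $\lambda_k(G)+1\le-\lambda_{n-k+2}(\overline G)$. Thus both quantities in
the theorem are at most $\gamma(r)n/(2r)$, and Theorem \ref{proj} applies.
\end{proof}

For $0<\varepsilon<1$, the integers $k$ with $\theta(\sqrt{k+1})\ge\varepsilon$
have density $1-\varepsilon$. For all such $k\ge5$ we obtain
\[
\alpha_k-c_k\ge\frac{c\,\varepsilon^2\log2}{k^{3/2}\log k}.
\]
There is also a bound that does not involve $\theta$. If $h^2$ is an integer and
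the odd integer $h_0$ nearest to $h$ differs from $h$, then
\begin{equation}
\theta(h)=\frac{|h^2-h_0^2|}{h+h_0}\ge\frac1{2h+1}.\label{th}
\end{equation}
For $h=\sqrt{k+1}$ and $k\ge5$, this gives $\theta(h)\ge1/(3\sqrt k)$, and hence
$\varphi(h)\ge(\log k)/(18k)$. So (\ref{tiny}) may be replaced by the following
statement.

\begin{corollary}
If $k\ge5$ and $k+1$ is not an odd square, then
\[
c_k\le\alpha_k-\frac{c}{18\,k^{5/2}}.
\]
\end{corollary}

If $k+1$ is an odd square, Theorem \ref{main} reduces to (\ref{stw}). Some
exception is necessary, since $c_k=\alpha_k$ whenever $\R^{k-1}$ contains
$\binom k2$ equiangular lines \cite{STW26}. Such lines exist for $k=8$ and
$k=24$, and their existence for general odd squares $k+1$ is a well-known open
problem; see \cite{BMV05}.

\subsection{An extension of Neumann's theorem}

Neumann's theorem says that if $m>2r$ unit vectors in $\R^r$ satisfy
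$|\langle x_i,x_j\rangle|=1/h<1$ for all $i\ne j$, then $h$ is an odd integer.
The next theorem, proved in Section \ref{Pr}, bounds from below the total error
that must occur for other values of $h$.

\begin{theorem}
\label{neu}Let $h\ge1$ and $\theta=\theta(h)>0$. Suppose that the positive
integers $m$ and $r$ satisfy
\begin{equation}
m\ge4(r+1)\quad\text{and}\quad m\log\frac2\theta>3(r+1)\log(m+h).\label{hyp}
\end{equation}
Then any unit vectors $x_1,\ldots,x_m\in\R^r$ satisfy
\[
\sum_{i\ne j}\bigl(h|\langle x_i,x_j\rangle|-1\bigr)^2>\frac{\theta^2m}{16},
\]
where the sum is over ordered pairs.
\end{theorem}

\subsection{Lower bounds on $c_k$}

The Taylor graphs used in \cite{Nik15} miss $\alpha_k$ by an amount of order
$1/k$, which is too much to test Theorem \ref{main}. We use instead the mutually
unbiased bases that come from Kerdock codes (see \ref{mub}). The resulting graphs
are known from the theory of association schemes \cite{ABS09}, and K\"onig
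\cite{Kon85} obtained an analogous lower bound for complex projection constants.

\begin{theorem}
\label{ker}If $k=4^j+1$ and $j\ge1$, then
\[
c_k\ge\frac{\sqrt{k-1}}{2(k+1)}\ge\frac1{2\sqrt{k+4}}.
\]
\end{theorem}

\begin{proof}
Let $r=k-1$, and take $r/2+1$ mutually unbiased bases of $\R^r$. Define a graph
$G$ whose vertices are the vectors of these bases and their negatives, with $x$
joined to $y$ if $\langle x,y\rangle=1/\sqrt r$. The order of $G$ is $r(r+2)$.

A vertex $x$ has no neighbors coming from its own basis. Its neighbors coming from
any other basis form an orthonormal basis in which every coordinate of $x$ is
$1/\sqrt r$, so their sum is $\sqrt r\,x$. Hence $G$ is regular of degree $r^2/2$,
and the sum of all neighbors of $x$ is $(r^{3/2}/2)x$.

It follows that the functions $x\mapsto\langle x,v\rangle$, where $v\in\R^r$, form
an $r$-dimensional space of eigenvectors to the eigenvalue $r^{3/2}/2$. Counting
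also the larger eigenvalue $r^2/2$, we get $\lambda_k(G)\ge r^{3/2}/2$, which is
the first inequality. The second one holds because
$(k+1)^2/(k-1)=k+3+4/(k-1)$.
\end{proof}

For $k=r+1=4^j+1$ we have $2^j<\sqrt{k+1}<2^j+1/2$, and so
$\varphi(\sqrt{k+1})\ge(\log4)/4>1/3$. Also,
\[
\alpha_k-c_k\le\frac1{2\sqrt r}-\frac{\sqrt r}{2(r+2)}
=\frac1{\sqrt r\,(r+2)}\le\frac1{k^{3/2}}.
\]
Thus Theorem \ref{main} is tight within a logarithmic factor for these $k$.

\begin{corollary}
\label{two}If $k=4^j+1$ and $j\ge1$, then
\[
\frac{c}{3\,k^{3/2}\log k}\le\alpha_k-c_k\le\frac1{k^{3/2}}.
\]
\end{corollary}

We have not been able to close the remaining gap.

\begin{question}
Is there a constant $a>0$ such that
$\alpha_k-c_k\ge a\,\theta(\sqrt{k+1})^2\,k^{-3/2}$ for all $k\ge5$?
\end{question}

Nor do we know whether Theorem \ref{ker} has an analog for all $k$. The
corresponding question for singular values was raised in \cite{Nik15}.

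\begin{question}
Is there a constant $C$ such that $c_k\ge1/(2\sqrt{k+C})$ for all $k\ge2$?
\end{question}

\section{\label{Su}Sums of eigenvalues}

Let $\tau_k(n)$ be the maximum of $\lambda_1(G)+\cdots+\lambda_k(G)$ over graphs of
order $n$, and let $\tau_k=\lim_{n\to\infty}\tau_k(n)/n$, as in \cite{Nik15}. Mohar
\cite{Moh09} proved that $\tau_k\le(1+\sqrt k)/2$, and gave constructions that fall
short of this bound by an amount not tending to $0$. The results above narrow the
gap to $O(k^{-1/2})$ when $k$ is a power of $4$.

\begin{theorem}
If $k\ge4$, then
\[
\tau_k\le\frac{1+\beta_k}2-c\,\frac{\varphi(\sqrt{k+2})}{\sqrt k\,\log k}.
\]
If $k=4^j$ and $j\ge1$, then
\[
\tau_k\ge\frac{1+\sqrt k}2-\frac1{\sqrt k}.
\]
\end{theorem}

\begin{proof}
By Ky Fan's principle, the sum of the $k$ largest eigenvalues of a symmetric matrix
$M$ is the maximum of $\tr MQ$ over orthogonal projections $Q$ of rank $k$. If $A$
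is the adjacency matrix of a graph of order $n$, then
\begin{equation}
\tr(A+I)Q\le\sum_{i,l}\max\{q_{il},0\}
=\frac{\jj^TQ\jj+|Q|_1}2\le\frac{n+|Q|_1}2.\label{kf}
\end{equation}
So the upper bound follows from Theorem \ref{proj}.

Now let $k=4^j$, and take $k/2+1$ mutually unbiased bases of $\R^k$. Fix a vector $e$
in one of them. Change the signs of the $n=k^2/2$ vectors in the other bases so that
each has inner product $1/\sqrt k$ with $e$, and let $\Gamma$ be their Gram matrix.
Then $Q=(2/k)\Gamma$ is an orthogonal projection of rank $k$, its range contains
$\jj$, and
\[
\frac{|Q|_1}n=\frac2k\Bigl(1+\Bigl(\frac k2-1\Bigr)\sqrt k\Bigr)
>\sqrt k-\frac2{\sqrt k}.
\]
Join two distinct vectors if their inner product is positive. For this graph
equality holds throughout (\ref{kf}). The lower bound follows by passing to the
closed blowups, with adjacency matrices $(A+I)\otimes J_t-I$, and letting
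$t\to\infty$.
\end{proof}

\section{\label{No}Notation and background}

Logarithms are natural. The symbols $I$, $J$, and $\jj$ stand for the identity
matrix, the all ones matrix, and the all ones vector; a subscript, if present, shows
the order. We write $\|M\|$ for the Frobenius norm of a matrix $M$, and $|u|$ for the
Euclidean length of a vector $u$.

\subsection{The Hoffman--Wielandt inequality}

If $M$ and $M'$ are real symmetric matrices of order $m$, then, by \cite{HoWi53},
\[
\sum_{i=1}^m\bigl(\lambda_i(M)-\lambda_i(M')\bigr)^2\le\|M-M'\|^2 .
\]

\subsection{Moments of inner products}

Let $x$ and $y$ be independent random unit vectors in $\R^r$ with the same
distribution. The inequalities of Sidelnikov \cite{Sid74} and Welch \cite{Wel74} give
\begin{equation}
\E\langle x,y\rangle^2\ge\frac1r\quad\text{and}\quad
\E\langle x,y\rangle^4\ge\frac3{r(r+2)}.\label{sw}
\end{equation}

\subsection{\label{mub}Equiangular lines and unbiased bases}

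We quote Neumann's theorem from \cite{LeSe73}.

\begin{proposition}
\label{N}If $\R^r$ contains more than $2r$ equiangular lines with common angle
$\arccos(1/h)$, where $h>1$, then $h$ is an odd integer.
\end{proposition}

Orthonormal bases of $\R^r$ are called \emph{mutually unbiased} if
$|\langle x,y\rangle|=1/\sqrt r$ whenever $x$ and $y$ belong to different bases. For
$r=4^j$ and $j\ge1$, there are $r/2+1$ mutually unbiased bases of $\R^r$; see Cameron
and Seidel \cite{CaSe73}, and Calderbank, Cameron, Kantor, and Seidel \cite{CCKS97}.

\section{\label{Pr}Proofs of Theorems \ref{neu} and \ref{proj}}

\subsection{Proof of Theorem \ref{neu}}

As in Neumann's argument, we build an integer matrix from the signs of the inner
products. We then use the fact that the nonzero eigenvalues of an integer matrix have
product at least $1$ in absolute value. This is a familiar way to show that few
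eigenvalues are small; see, e.g., L\"uck \cite{Luc94}.

\begin{proof}[Proof of Theorem \ref{neu}]
Let $\Gamma$ be the Gram matrix of $x_1,\ldots,x_m$. Define $S=[s_{ij}]$ by
$s_{ii}=0$ and, for $i\ne j$, by $s_{ij}=1$ if $\langle x_i,x_j\rangle\ge0$ and
$s_{ij}=-1$ otherwise. Set
\[
F=h\Gamma-hI-S.
\]
The sum in the theorem is $\|F\|^2$. Assume for a contradiction that
$\|F\|^2\le\theta^2m/16$.

Let $h_0$ be an odd integer nearest to $h$, and put $\rho=(h_0-h)/2$, so that
$0<|\rho|=\theta/2\le1/2$. Consider the matrix
\[
B=\frac12(S+h_0I-J)=\rho I+\frac12(h\Gamma-J)-\frac12F.
\]
Its off-diagonal entries are $0$ or $-1$, and its diagonal entries are equal to the
integer $(h_0-1)/2\in[0,h]$. Hence $B$ is a symmetric integer matrix whose
eigenvalues are at most $m+h$ in absolute value.

The rank of $h\Gamma-J$ is at most $r+1$, so $\rho$ is an eigenvalue of $B+F/2$ of
multiplicity at least $m-r-1$. By the Hoffman--Wielandt inequality, the eigenvalues
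of $B$ can be listed as $\nu_1,\ldots,\nu_m$ so that
\begin{equation}
\sum_{i=1}^{m-r-1}(\nu_i-\rho)^2\le\frac{\|F\|^2}4\le\frac{\rho^2m}{16}.\label{hw}
\end{equation}
Every zero among $\nu_1,\ldots,\nu_{m-r-1}$ contributes $\rho^2$ to this sum, so there
are at most $m/16$ such zeros. Let the nonzero ones be $\nu_1,\ldots,\nu_p$. By
(\ref{hyp}),
\[
p\ge m-\frac m4-\frac m{16}=\frac{11m}{16}.
\]
Now (\ref{hw}) and the Cauchy--Schwarz inequality give
\[
\frac1p\sum_{i=1}^p|\nu_i|\le|\rho|+\sqrt{\frac{\rho^2m}{16p}}
\le\Bigl(1+\frac1{\sqrt{11}}\Bigr)|\rho|<\sqrt2\,|\rho|\le|\rho|^{1/2},
\]
and so, by the AM-GM inequality,
\[
|\nu_1\cdots\nu_p|\le|\rho|^{p/2}\le|\rho|^{m/3}.
\]
The matrix $B$ has at most $r+1$ further nonzero eigenvalues. The product of all its
nonzero eigenvalues is, up to sign, the lowest nonzero coefficient of its
characteristic polynomial, and is therefore a nonzero integer. Consequently,
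\[
1\le(\theta/2)^{m/3}(m+h)^{r+1},
\]
contradicting (\ref{hyp}).
\end{proof}

\subsection{Proof of Theorem \ref{proj}}

Throughout this subsection, $r\ge4$, $h=\sqrt{r+2}$, and $\theta=\theta(h)$. Set
\[
P(t)=(ht-1)^2(1-t)\Bigl(1+t+\frac2h\Bigr)
\quad\text{and}\quad\kappa=\frac h{2(h+1)^2}.
\]
On $[0,1]$ the polynomial $P$ is nonnegative and vanishes only at $1/h$ and $1$.
Expanding it, we find that
\begin{equation}
\frac t\kappa=1+\frac2h+(h^2+2h+3)t^2-h^2t^4-P(t).\label{id}
\end{equation}
Given a Borel probability measure $\mu$ on the unit sphere of $\R^r$, let $x$ and $y$
be independent with distribution $\mu$, put $T=|\langle x,y\rangle|$, and define
\[
\Delta(\mu)=\E P(T)+\Bigl(h^2\,\E T^4-\frac3r\Bigr).
\]
Both summands are nonnegative, the second one by (\ref{sw}). Let $\Delta_r$ be the
infimum of $\Delta(\mu)$ over all $\mu$.

Identity (\ref{id}) is taken from the proof of (\ref{kt}) in \cite{STW26}. Our first
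lemma repeats that proof, keeping track of the slack.

\begin{lemma}
\label{L1}For every $r\ge4$, we have
$\gamma(r)\le\beta_r-\min\{1/3,\ r\kappa\Delta_r\}$.
\end{lemma}

\begin{proof}
An orthogonal projection $Q$ of order $n$ and rank $r$ is the Gram matrix of vectors
$u_1,\ldots,u_n\in\R^r$ with $\sum u_iu_i^T=I$. Discard the zero vectors, and set
$x_i=u_i/|u_i|$ and $W=\sum|u_i|$. Let $\mu$ be the distribution of $x_i$ when $i$ is
chosen with probability $|u_i|/W$. Then $|Q|_1=W^2\,\E T$. Since
$2|u_i||u_j|\le|u_i|^2+|u_j|^2$, we also have
\[
W^2\,\E T^2=\sum_{i,j}|u_i||u_j|\langle x_i,x_j\rangle^2
\le\sum_i\sum_j\langle x_i,u_j\rangle^2\le n.
\]
Put $s=r\,\E T^2$. Then $s\ge1$ by (\ref{sw}), and $|Q|_1/n\le r\,\E T/s$.

Let $b=\kappa(h^2+2h+3)$. As $r=h^2-2$, we have
\[
\kappa\Bigl(r+\frac{2r}h+h^2+2h\Bigr)=\frac{(h+2)(h-1)}{h+1}=\beta_r .
\]
Hence, taking expectations in (\ref{id}), we get
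\[
r\,\E T=\beta_r+b(s-1)-r\kappa\Delta(\mu),
\]
and therefore
\[
\beta_r-\frac{|Q|_1}n\ge\Bigl(1-\frac1s\Bigr)(\beta_r-b)+\frac1s\,r\kappa\Delta(\mu).
\]
The right side is a convex combination of $\beta_r-b$ and $r\kappa\Delta(\mu)$.
Finally, $h>2.4$, and so
\[
\beta_r-b=\frac h2-\frac2{h+1}-\frac h{(h+1)^2}>1.2-0.6-0.25>\frac13.\qedhere
\]
\end{proof}

Next we bound $\Delta_r$ from below by applying Theorem \ref{neu} to a random sample.

\begin{lemma}
\label{L2}If $r\ge3\cdot10^4$, then
\[
\Delta_r\ge\frac3{4096}\cdot\frac{\varphi(h)}{r\log r}.
\]
\end{lemma}

\begin{proof}
Fix $\mu$ and write $\Delta=\Delta(\mu)$. We may assume that $\theta>0$ and
$\Delta\le1/r$, for otherwise $\Delta$ clearly satisfies the required bound. Then
$h^2\,\E T^4\le4/r$, and Markov's inequality gives
\begin{equation}
\Pr(T>1/2)\le16\,\E T^4\le\frac{64}{r^2}.\label{tail}
\end{equation}
For $0\le t\le1/2$ we have $P(t)\ge\frac34(ht-1)^2$, and so
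\begin{equation}
\E\bigl[(hT-1)^2\,\mathbf 1_{T\le1/2}\bigr]\le\frac43\Delta.\label{bulk}
\end{equation}

Let $\ell=\log(2/\theta)$. By (\ref{th}), $2\le2/\theta\le4h+2\le r$, so
$\log2\le\ell\le\log r$. Set
\[
m=\left\lceil\frac{7r\log r}\ell\right\rceil .
\]
Then
\[
7r\le m\le\frac{8r\log r}\ell\quad\text{and}\quad
m\le11r\log r\le\frac{r^2}{256},
\]
where the last step uses $r\ge3\cdot10^4$. In particular, $m\ge4(r+1)$ and
$m+h\le r^2$, whence
\[
3(r+1)\log(m+h)\le6(r+1)\log r<7r\log r\le m\ell.
\]
Thus (\ref{hyp}) holds.

Choose $x_1,\ldots,x_{2m}$ independently with distribution $\mu$, and put
$t_{ij}=|\langle x_i,x_j\rangle|$. Let $X$ be the number of pairs $i<j$ with
$t_{ij}>1/2$, and let
\[
Y=\sum_{i\ne j,\ t_{ij}\le1/2}(ht_{ij}-1)^2 .
\]
By (\ref{tail}), $\E X\le128m^2/r^2\le m/2$, so $X\le m$ with probability at least
$1/2$.

Suppose that $X\le m$. Removing one index from each pair counted by $X$, we find $m$
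indices such that $t_{ij}\le1/2$ for every two of them. Theorem \ref{neu}, applied to
the corresponding vectors, shows that $Y>\theta^2m/16$.

Since always $Y\ge0$, this fact and (\ref{bulk}) imply that
\[
\frac{\theta^2m}{32}\le\E Y\le4m^2\cdot\frac43\Delta .
\]
Hence
\[
\Delta\ge\frac{3\theta^2}{512\,m}\ge\frac3{4096}\cdot\frac{\theta^2\ell}{r\log r},
\]
as required.
\end{proof}

For the finitely many remaining values of $r$, a qualitative statement is enough.

\begin{lemma}
\label{L3}If $r\ge4$ and $\theta>0$, then $\Delta_r>0$.
\end{lemma}

\begin{proof}
The probability measures on the sphere form a weakly compact set on which $\Delta$ is
continuous. So if $\Delta_r=0$, there is a $\mu$ with
\[
\E P(T)=0\quad\text{and}\quad\E T^4=\frac3{rh^2}.
\]
By the first equation, $|\langle x,y\rangle|\in\{1/h,1\}$ for all $x$ and $y$ in the
support of $\mu$. Hence the support lies on finitely many equiangular lines with
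cosine $1/h$. Let $w_1,\ldots,w_N$ be the masses of these lines. The second equation
gives
\[
\frac3{rh^2}=\frac1{h^4}+\Bigl(1-\frac1{h^4}\Bigr)\sum_{i=1}^Nw_i^2
\ge\frac1{h^4}+\Bigl(1-\frac1{h^4}\Bigr)\frac1N .
\]
Multiplying by $h^4$, we get $2(r+3)/r\ge(r+1)(r+3)/N$. Thus $N\ge r(r+1)/2>2r$, and
Proposition \ref{N} implies that $\theta=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{proj}]
If $r\ge3\cdot10^4$, then
\[
r\kappa=\frac{h(h^2-2)}{2(h+1)^2}\ge\frac{\sqrt r}3,
\]
and Lemmas \ref{L1} and \ref{L2} give
\[
\beta_r-\gamma(r)\ge\frac{\varphi(h)}{4096\sqrt r\,\log r}
\ge2\cdot10^{-4}\,\frac{\varphi(h)}{\sqrt r\,\log r}.
\]
If $4\le r<3\cdot10^4$, Lemmas \ref{L1} and \ref{L3} show that $\gamma(r)\le\beta_r$,
with strict inequality whenever $\varphi(h)>0$. There are finitely many such $r$, so
all of them are covered after decreasing $c$.
\end{proof}

\section{\label{Ma}The bounds for symmetric $(-1,1)$-matrices}

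Following \cite{Nik15}, let $d_k$ be the supremum of $\lambda_k(A)/n$ over all
symmetric $(-1,1)$-matrices $A$ of order $n\ge k$. It is shown there that
$d_k\le1/\sqrt k$, and that $d_k\ge1/(\sqrt k+\sqrt[3]k)$ for large $k$.

If $Q$ is the projection on the span of orthonormal eigenvectors to the $k$ largest
eigenvalues of $A$, then $k\lambda_k(A)\le\tr AQ\le|Q|_1$. Hence, for $k\ge4$, Theorem
\ref{proj} gives
\[
d_k\le\frac{\beta_k}k-2c\,\frac{\varphi(\sqrt{k+2})}{k^{3/2}\log k}.
\]
For a lower bound, let $k=4^j$ with $j\ge1$, and let $\Gamma$ be the Gram matrix of
$k/2+1$ mutually unbiased bases of $\R^k$, listed one basis after another. Then
\[
A=\sqrt k\,(\Gamma-I)+I_{k/2+1}\otimes J_k
\]
is a symmetric $(-1,1)$-matrix of order $k(k+2)/2$. The first summand has the
eigenvalue $k^{3/2}/2$ with multiplicity $k$, and the second one is positive
semidefinite. Therefore $d_k\ge\sqrt k/(k+2)$, and we arrive at the counterpart of
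Corollary \ref{two}: if $k=4^j$ and $j\ge1$, then
\[
\frac{2c}{3\,k^{3/2}\log k}\le\frac{\beta_k}k-d_k\le\frac2{k^{3/2}}.
\]

\end{document}
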